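\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem \ref{thm:main}}
\newtheorem*{theoremB}{Theorem \ref{thm:low}}
\newtheorem*{theoremC}{Theorem \ref{thm:hyp}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\id}{I}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Gap theorems for pmc submanifolds]{Gap theorems without an angle condition for submanifolds with parallel mean curvature in product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete non-minimal submanifolds of dimension $m\geq3$ with parallel mean curvature in $M^n(c)\times\mathbb{R}$ that satisfy the pinching conditions of Fetcu and Rosenberg, with no assumption on the angle between the mean curvature vector and the factor $\mathbb{R}$. For $c>0$ we also weaken the pinching condition, and for $m\geq7$ we obtain the optimal one.
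\end{abstract}

\maketitle

\section{Introduction}

Since the work of Simons \cite{Si}, formulas for the Laplacian of the second fundamental form $\sigma$ have been the main source of gap theorems for submanifolds with constant mean curvature (cmc) or with parallel mean curvature vector field $H$ (pmc). In space forms, a suitable upper bound for $|\sigma|^2$ reduces the codimension of such a submanifold and then forces it to be totally umbilical (see \cite{AdC,AT,CN,Sa,Su}).

Fetcu and Rosenberg \cite{FR} carried this theory over to $M^n(c)\times\mathbb{R}$, where $M^n(c)$ is the simply connected space form of curvature $c$. Denote by $\xi$ the unit vector field along $\mathbb{R}$ and by $T$ its part tangent to the submanifold. Their main theorem says that, for $c>0$ and $m\geq3$, a complete non-minimal pmc submanifold $\Sigma^m$ with
\begin{equation}\label{eq:FR}
|\sigma|^2+\Big(4+\frac2m\Big)c|T|^2\leq2c+\frac{m^2}{m-1}|H|^2
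\end{equation}
is totally umbilical in $M^{m+1}(c)$, provided that $H$ makes a constant angle with $\xi$. They have a similar theorem for $c<0$, in which $H\perp\xi$. A Simons type formula for parallel normalized mean curvature was later given in \cite{SS}.

The angle condition excludes the rotational cmc spheres of Hsiang--Hsiang \cite{HH} and Pedrosa \cite{P}, although these satisfy the pinching conditions when $|H|$ is large. For surfaces, such spheres are detected by holomorphic differentials (see \cite{AR,AdCT}). Very recently, Alencar, Batista and Rosenberg \cite{ABR} found a tensor that characterizes them among cmc hypersurfaces of $M^m(c)\times\mathbb{R}$, and proved gap theorems for hypersurfaces on which this tensor is small.

In this paper we remove the angle condition from both theorems of \cite{FR} for $m\geq3$, in any codimension, and we lower the coefficient of $|T|^2$ in \eqref{eq:FR}. We use the tensor of \cite{ABR} in the direction of $H$, and couple its Simons type inequality with the one for the part of $\sigma$ orthogonal to $H$. Neither inequality has a sign by itself, but a suitable combination does. The results are as follows.

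\begin{theoremA}
Let $\Sigma^m$, $m\geq3$, be a complete non-minimal pmc submanifold of $M^n(c)\times\mathbb{R}$, $c>0$, such that
$$
|\sigma|^2+a_mc|T|^2\leq2c+\frac{m^2}{m-1}|H|^2,
$$
where $a_3=4$, $a_4=a_5=a_6=3$, and $a_m=2$ for $m\geq7$. Then $\Sigma^m$ is
\begin{enumerate}
\item a totally umbilical cmc hypersurface in $M^{m+1}(c)$; or
\item a rotational cmc sphere in $M^m(c)\times\mathbb{R}$; or
\item a vertical cylinder over a small hypersphere of $M^m(c)$.
\end{enumerate}
\end{theoremA}

The third case occurs only when $a_m=2$. The inequality with coefficient $2$ is optimal: for every $m\geq3$ and every value of $|H|$, the conclusion fails if any of its constants is relaxed, even when $H\perp\xi$ (Remark \ref{rem:sharp}). In the four remaining dimensions we reach the optimal inequality in the following situations, the first of which is that of \cite{FR}.

\begin{theoremB}
For $3\leq m\leq6$, Theorem \ref{thm:main} holds with $a_m=2$ if the angle between $H$ and $\xi$ is constant, or if $|H|^2\leq c/24$, or if $|H|^2\geq8c$.
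\end{theoremB}

\begin{theoremC}
Let $\Sigma^m$, $m\geq3$, be a complete non-minimal pmc submanifold of $M^n(c)\times\mathbb{R}$, $c<0$, such that
$$
|\sigma|^2+\frac{2c(m+1)}{m}|T|^2\leq4c+\frac{m^2}{m-1}|H|^2.
$$
Then $\Sigma^m$ is a geodesic sphere in $M^{m+1}(c)$ or a rotational cmc sphere in $M^m(c)\times\mathbb{R}$.
\end{theoremC}

We do not know whether $a_m=2$ suffices when $3\leq m\leq6$, $c/24<|H|^2<8c$ and the angle is not constant. The inequality in Theorem \ref{thm:hyp} is the one of \cite{FR}, and we do not claim that it is optimal.

\section{Preliminaries}

Throughout, $\Sigma^m$ is a connected, immersed, non-minimal pmc submanifold of $M^n(c)\times\mathbb{R}$, with $n\geq m\geq3$. After rescaling, $c=\pm1$. The spaces $M^{m+1}(c)$ and $M^m(c)\times\mathbb{R}$ in our statements are totally geodesic, the first one lying in a slice.

Let $\eta=H/|H|$ and let $A=A_\eta$ be its shape operator. We split the normal part $N$ of $\xi$ and the traceless part $\Phi$ of $\sigma$ as
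$$
N=\nu\eta+Z,\qquad\Phi=\phi\,\eta+B,
$$
where $Z$ and the values of $B$ are orthogonal to $\eta$. Thus $A=|H|\id+\phi$. We identify symmetric forms with operators. For a normal vector $V$ we write $\Phi_V=\langle\Phi,V\rangle$ and $B_V=\langle B,V\rangle$, and $B_\alpha$ are the components of $B$ in an orthonormal frame. We also write $BT=B(T,\cdot)$, and similarly for $\Phi$ and $\sigma$. We set
$$
t=|T|^2,\qquad q=|N|^2=1-t,\qquad y=|B|^2,\qquad h=\frac m{m-1}|H|^2,
$$
so that $\frac{m^2}{m-1}|H|^2-|\sigma|^2=h-|\Phi|^2$. We often use that
\begin{equation}\label{eq:traceless}
|UX|^2\leq\frac{m-1}m|U|^2|X|^2
\end{equation}
for every traceless symmetric form $U$, scalar or vector valued.

Since $\xi$ and $\eta$ are parallel,
\begin{equation}\label{eq:xi}
\nabla_XT=A_NX,\quad\nabla^\perp_XN=-\sigma(X,T),\quad\nabla\nu=-AT,\quad\nabla^\perp_XZ=-B(X,T).
\end{equation}
In an orthonormal tangent frame, put $(dU)_{ijk}=\nabla_iU_{jk}-\nabla_jU_{ik}$. If $U$ is traceless, then $(\Div U)_j=\sum_i(dU)_{iji}$. The Codazzi equation reads
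\begin{equation}\label{eq:Codazzi}
(d\Phi)_{ijk}=c(T_j\delta_{ik}-T_i\delta_{jk})N,\qquad\Div\Phi=c(m-1)T\otimes N,
\end{equation}
and it also holds with $(\phi,\nu)$ or $(B,Z)$ in place of $(\Phi,N)$. By the Gauss equation, the sectional curvatures and the Ricci curvature of a unit vector $X$ are
\begin{gather}
K_{ij}=c(1-T_i^2-T_j^2)+\langle\sigma_{ii},\sigma_{jj}\rangle-|\sigma_{ij}|^2,\label{eq:Gauss}\\
\ric X=c\big(m-1-t-(m-2)\langle X,T\rangle^2\big)+m|H|\langle AX,X\rangle-|\sigma X|^2.\label{eq:Ric}
\end{gather}
From $|\sigma X|^2=|\Phi X|^2+2|H|\langle AX,X\rangle-|H|^2$ and \eqref{eq:traceless} we get
\begin{equation}\label{eq:Ric2}
m|H|\langle AX,X\rangle-|\sigma X|^2\geq\frac{m-1}2(h-|\Phi|^2)+\frac{m-2}2|\sigma X|^2.
\end{equation}

We need three known algebraic inequalities.

\begin{lemma}[\cite{C}]\label{l:chen}
For $i\neq j$, one has $\langle\sigma_{ii},\sigma_{jj}\rangle-|\sigma_{ij}|^2\geq\frac12(h-|\Phi|^2)$.
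\end{lemma}

\begin{lemma}[\cite{LL}]\label{l:lili}
Any finite family of symmetric matrices $B_\alpha$ satisfies
$$
\sum_{\alpha,\mu}\big(|[B_\alpha,B_\mu]|^2+\langle B_\alpha,B_\mu\rangle^2\big)\leq\frac32\Big(\sum_\alpha|B_\alpha|^2\Big)^2.
$$
\end{lemma}

\begin{lemma}[\cite{Sa}]\label{l:santos}
If $U$ and $V$ are traceless symmetric $m\times m$ matrices, then
$|\trace(VU^2)|\leq\frac{m-2}{\sqrt{m(m-1)}}|V||U|^2$.
\end{lemma}

In \cite{Sa} the two matrices commute. The general case follows by diagonalizing $U$ and replacing $V$ with its diagonal part.

Assume that $m|H|>m-1$ if $c=-1$. The \emph{rotational cmc sphere} $\Sigma_H$ is the complete rotational hypersurface of $M^m(c)\times\mathbb{R}$ with mean curvature $|H|$ that meets its axis (see \cite{HH,P}). The next lemma is contained in \cite[Theorem A and Section 3]{ABR}. We include a short proof in our notation, where $\Theta=T\otimes T-\frac tm\id$.

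\begin{lemma}[\cite{ABR}]\label{l:model}
There is a smooth function $\gamma=\gamma(t)$ on $[0,1]$ such that
\begin{equation}\label{eq:gamma}
2t\gamma'\Big(1+\frac{c\gamma t}h\Big)=F:=m-(m+2)\gamma-\frac{m-2}{m-1}\,\frac{c\gamma^2t}h,
\end{equation}
and with the following properties.
\begin{enumerate}
\item If $c=1$, then $0<\gamma\leq\frac m{m+2}$ and $F\leq0$. If $c=-1$, then $\frac m{m+2}\leq\gamma\leq\frac{m-1}m$.
\item Let $\beta=c\gamma/|H|$. A complete hypersurface of $M^m(c)\times\mathbb{R}$ with constant mean curvature $|H|$ is congruent to $\Sigma_H$ if and only if $\phi=\beta(t)\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=\sin$ if $c=1$ and $f=\sinh$ if $c=-1$. At distance $r$ from the axis, $\Sigma_H$ has $|T|=\tau(r)=m|H|f^{1-m}\int_0^rf^{m-1}$. Its principal curvatures are $a=\tau'$ along $T$ and $b=\tau f'/f$ on $T^\perp$. Define $\beta$ by $a-b=\beta\tau^2$, so that $\phi=\beta\Theta$. Near $r=0$ it is an analytic function of $t=\tau^2$. The identity $b'=(a-b)f'/f-c\tau$ becomes
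\begin{equation}\label{eq:beta}
\beta\Big(|H|-\frac{\beta t}m\Big)+\frac2m(\beta+t\beta')\Big(|H|+\frac{m-1}m\beta t\Big)=c,
\end{equation}
which is equivalent to \eqref{eq:gamma}. Hence $\gamma(0)=\frac m{m+2}$ and $c\gamma'(0)<0$.

If $c=1$, then $\gamma$ cannot reach $0$, where $F>0$. Also $F$ stays negative for $t>0$, since $F'<0$ at any positive zero of $F$. If $c=-1$, then $h>\frac{m-1}m$. For $0<t\leq1$ we then have $F>0$ at $\gamma=\frac m{m+2}$ and $F<0$ at $\gamma=\frac{m-1}m$, and $1-\gamma t/h>0$ between these values. In both cases the solution extends to $[0,1]$ and satisfies (1).

If $\phi=\beta(t)\Theta$, the shape operator is a prescribed smooth function of the unit normal. A geodesic of the hypersurface and the normal along it then solve a fixed system of ordinary differential equations. So a complete hypersurface of this kind is determined by one point and the normal there. Since $\nu$ takes all values in $[-1,1]$ on $\Sigma_H$, a congruent copy of $\Sigma_H$ realizes any such data.
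\end{proof}

We shall also need bounds for $p=1+2t\gamma'/\gamma$, namely
\begin{equation}\label{eq:p}
|p|\leq1\ \text{ if }c=1,\qquad|p|\leq2\ \text{ and }\ \beta^2\leq\tfrac12\ \text{ if }c=-1\text{ and }h\geq\tfrac{2(m-1)}m.
\end{equation}
In the first case $\gamma'\leq0$, and \eqref{eq:gamma} gives
$(1+p)\gamma(1+\frac{\gamma t}h)=m(1-\gamma)+\frac{m\gamma^2t}{(m-1)h}>0$.
In the second case $\gamma t/h\leq\frac12$, so $-\frac{m-2}m\leq F\leq\frac{m-2}{2m}$ and $\gamma(1-\frac{\gamma t}h)\geq\frac m{2(m+2)}$. This yields $-2\leq p-1\leq1$. Finally, $\beta^2=\frac{m\gamma^2}{(m-1)h}\leq\frac12$.

\section{Two Simons type inequalities for pmc submanifolds in $M^n(c)\times\mathbb{R}$}

With $\beta=\beta(t)$ as in Lemma \ref{l:model}, define on $\Sigma^m$ the traceless operators
$$
S=\phi-\beta\Theta,\qquad\psi=\nu S+B_Z.
$$
For hypersurfaces, $2|H|S$ is the tensor of \cite{ABR}, and our first computation extends to any codimension the one made there. Note that
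\begin{equation}\label{eq:AN}
A_N=\nu(|H|\id+\beta\Theta)+\psi.
\end{equation}

By \eqref{eq:xi}, $d(\beta\Theta)=D(A_N)$, where, with $w=(1+p)/m$,
\begin{align*}
D(E)_{ijk}={}&\beta(E_{ik}T_j-E_{jk}T_i)+2\beta'\big((ET)_iT_j-(ET)_jT_i\big)T_k\\
&-\beta w\big((ET)_i\delta_{jk}-(ET)_j\delta_{ik}\big).
\end{align*}
Equation \eqref{eq:beta} says that $D(|H|\id+\beta\Theta)_{ijk}=c(T_j\delta_{ik}-T_i\delta_{jk})$. Hence \eqref{eq:Codazzi} and \eqref{eq:AN} give $dS=-D(\psi)$.

Choose the frame so that $T=\sqrt t\,e_1$, and let $a,b,l>1$. Up to the common factor $\beta\sqrt t$, the components of $D(\psi)$ are $D_{ab1}=0$ and
$$
D_{a1b}=\psi_{ab}+w\psi_{11}\delta_{ab},\quad D_{a11}=(p-w)\psi_{a1},\quad D_{abl}=w(\psi_{b1}\delta_{al}-\psi_{a1}\delta_{bl}).
$$
Their traces are $\sum_iD_{i1i}=((m-1)w-1)\psi_{11}$ and $\sum_iD_{iai}=((m-1)w-p)\psi_{a1}$. Using $\sum_a\psi_{aa}=-\psi_{11}$, we obtain
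\begin{equation}\label{eq:defect}
\begin{split}
\tfrac12|dS|^2+|\Div S|^2&=\beta^2t\Big\{\sum_{a,b}\psi_{ab}^2+(p^2-mw^2)\psi_{11}^2+(1+p^2-mw^2)\sum_a\psi_{a1}^2\Big\}\\
&\leq\max\{1,p^2\}\beta^2t|\psi|^2.
\end{split}
\end{equation}

Let $Y$ be the vector field with components $Y_i=\sum_{j,k}S_{jk}\nabla_jS_{ik}-\sum_kS_{ik}(\Div S)_k$. In a frame that diagonalizes $S$, with eigenvalues $u_i$, the Ricci identity gives
\begin{equation}\label{eq:Bochner}
\Div Y=|\nabla S|^2-\tfrac12|dS|^2-|\Div S|^2+\sum_{i<j}K_{ij}(u_i-u_j)^2.
\end{equation}
By \eqref{eq:Gauss}, the last sum equals
$$
c(m-t)|S|^2-cm|ST|^2+m|H|\trace(AS^2)-\Big|\sum_iu_i\Phi_{ii}\Big|^2-\sum_{i<j}|\Phi_{ij}|^2(u_i-u_j)^2.
$$
The last two terms together are at least $-|\Phi|^2|S|^2$, by the Schwarz inequality and $(u_i-u_j)^2\leq2|S|^2$. For a traceless symmetric operator $U$, put
$$
\mathcal Q(U)=\big(c(m-t)+(m-1)h-|\Phi|^2\big)|U|^2-cm|UT|^2+m|H|\trace(\phi U^2).
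$$
Then \eqref{eq:defect} and \eqref{eq:Bochner} give the first inequality.

\begin{proposition}\label{p:S}
We have $\Div Y\geq|\nabla S|^2+\mathcal Q(S)-\max\{1,p^2\}\beta^2t|\psi|^2$.
\end{proposition}

For $B$ we start from the Simons type formula \cite[(4.3)]{FR}, which holds on every non-minimal pmc submanifold:
\begin{align*}
\tfrac12\Delta y={}&|\nabla B|^2+c\big\{(m-t)y-2m|BT|^2+m\langle B_Z,A_N\rangle\big\}\\
&+\sum_\alpha\big\{m|H|\trace(AB_\alpha^2)-\langle\phi,B_\alpha\rangle^2\big\}-\sum_{\alpha,\mu}\big\{|[B_\alpha,B_\mu]|^2+\langle B_\alpha,B_\mu\rangle^2\big\}.
\end{align*}
We bound $|\nabla B|$ from below by its trace part, as in \cite{Hu}. The tensor $W_{ijk}=(T_j\delta_{ik}+T_k\delta_{ij}-\frac2mT_i\delta_{jk})Z$ has $|W|^2=\frac{2(m-1)(m+2)}mt|Z|^2$, and \eqref{eq:Codazzi} gives $\langle\nabla B,W\rangle=2c(m-1)t|Z|^2$. Thus $|\nabla B|^2\geq\frac{2m(m-1)}{m+2}t|Z|^2$. Using also Lemma \ref{l:lili}, the bound $\sum_\alpha\langle\phi,B_\alpha\rangle^2\leq|\phi|^2y$, and \eqref{eq:AN}, we arrive at the second inequality.

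\begin{proposition}\label{p:B}
We have
\begin{align*}
\tfrac12\Delta y\geq{}&\frac{2m(m-1)}{m+2}t|Z|^2+\sum_\alpha\mathcal Q(B_\alpha)-\frac{y^2}2\\
&+cm\big(\langle B_Z,\psi\rangle+\nu\beta B_Z(T,T)-|BT|^2\big).
\end{align*}
\end{proposition}

Finally, \eqref{eq:xi}, \eqref{eq:Codazzi} and \eqref{eq:AN} give three first order identities:
\begin{align}
\Div(\nu T)&=m|H|\nu^2-\langle AT,T\rangle,\label{eq:div1}\\
\Div(\Phi_NT)&=c(m-1)tq+|\Phi_N|^2-|\Phi T|^2-|H|\phi(T,T),\label{eq:div2}\\
\Div(B_ZT)&=c(m-1)t|Z|^2+\langle B_Z,\psi\rangle+\nu\beta B_Z(T,T)-|BT|^2.\label{eq:div3}
\end{align}

\section{Gap theorems for pmc submanifolds in $M^n(c)\times\mathbb{R}$}

Up to Proposition \ref{p:main}, we assume that $c=1$, that $\Sigma^m$ is complete, and that
$$
\kappa:=h+2q-|\Phi|^2=2+\frac{m^2}{m-1}|H|^2-|\sigma|^2-2|T|^2\geq0.
$$

\begin{definition}
We call $\Sigma^m$ \emph{standard} if it is a totally umbilical cmc hypersurface in $M^{m+1}(c)$, a rotational cmc sphere in $M^m(c)\times\mathbb{R}$, or a vertical cylinder $\mathbb{S}^{m-1}\times\mathbb{R}$ over a small hypersphere of $M^m(c)$.
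\end{definition}

If $N=0$ on an open set, then $\sigma T=0$ there by \eqref{eq:xi}. Since $\kappa\geq0$ now means $|\sigma|^2\leq|\trace\sigma|^2/(m-1)$, it follows that
\begin{equation}\label{eq:cyl}
\sigma=\frac m{m-1}(\id-T\otimes T)H
\end{equation}
on that set. In particular, if $N\equiv0$, then $\Sigma^m$ is a standard cylinder.

The first lemma allows us to integrate on $\Sigma^m$ even when it is not compact.

\begin{lemma}\label{l:int}
If $\Sigma^m$ is not compact, then $|N|+|\nabla\sigma|\to0$ at infinity. In any case, if a vector field $X$ satisfies $\Div X\geq0$ and $|X|\leq C(|N|+|\nabla\sigma|)$ for a constant $C$, then $\Div X\equiv0$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma^m$ is not compact. By \eqref{eq:Gauss} and Lemma \ref{l:chen}, its sectional curvature is at least $\kappa/2\geq0$. By \eqref{eq:Ric} and \eqref{eq:Ric2}, every unit vector $V$ satisfies
$$
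\ric V\geq(m-2)\big(t-\langle V,T\rangle^2+\tfrac12|\sigma V|^2\big).
$$
So if $\ric V=0$, then $t=\langle V,T\rangle^2$ and $\sigma V=0$, and \eqref{eq:Ric} gives $N=0$ at that point.

Since $\sigma$ is bounded, $\Sigma^m$ is locally a graph of uniform size. Elliptic regularity, together with $\nabla^\perp H=0$, bounds all derivatives of $\sigma$. Let $x_j$ be a divergent sequence in $\Sigma^m$. After ambient isometries, a subsequence of the pointed immersions $(\Sigma^m,x_j)$ converges smoothly to a complete pmc submanifold with the same $|H|$ and with $\kappa\geq0$. A limit along a divergent sequence of a complete manifold of non-negative sectional curvature splits off a line (see \cite[Theorem 5.35]{MT}). Hence $N\equiv0$ on the limit. The limit is therefore the standard cylinder, which is simply connected and has $\nabla\sigma=0$. This proves the first claim.

Let $\zeta$ be the height function, so that $\nabla\zeta=T$. By the convergence just proved, outside a compact set $\zeta$ has no critical points, and the component of a level set through any point is close to a cross-section of the cylinder. These components thus have uniformly bounded volume.

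Moreover, $\zeta$ is proper. Indeed, fix $o\in\Sigma^m$. There is $\ell>0$ such that the unit tangent $V$ of any minimizing segment starting at $o$ satisfies $|\langle V,T\rangle|\geq\frac12$ at distance at least $\ell$ from both ends. Otherwise we would find, in the limit, a line in the cylinder which is not vertical. So $|\zeta|$ grows at least linearly with the distance from $o$.

For large $r$, the boundary of the compact domain $\{|\zeta|\leq r\}$ therefore has a fixed number of components and bounded volume. As $X\to0$ at infinity, the divergence theorem gives $\int\Div X=0$.
\end{proof}

Since $|\nabla S|\leq C(|N|+|\nabla\sigma|)$, all vector fields used below satisfy the bound in this lemma.

Next, we express the pinching condition in terms of $S$. Put
$$
s=\sqrt h\,|S|,\qquad\rho=h+q+\gamma t-s,\qquad\lambda=\frac h{|H|},\qquad L=qt+\lambda\langle AT,T\rangle.
$$

\begin{lemma}\label{l:rho}
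We have $L\geq0$ and
\begin{enumerate}
\item[(i)] $\rho\geq\frac12(y+\kappa)+\frac1{2h}(h+\gamma t-s)^2$;
\item[(ii)] $2(1+h)\rho\geq q^2+2\gamma L$;
\item[(iii)] $\rho\,(y+|S|^2)\geq\big(2\gamma t+\frac{q^2}{1+h}\big)y$;
\item[(iv)] $\mathcal Q(U)\geq((m-2)\rho+\kappa)|U|^2$ for every traceless symmetric $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sqrt h\,|\beta\Theta|=\gamma t$, the triangle inequality and the definition of $\kappa$ give
\begin{equation}\label{eq:key}
(s-\gamma t)^2\leq h|\phi|^2=(h+q)^2-q^2-h(y+\kappa).
\end{equation}
This rearranges to (i). In particular, $0\leq\rho\leq h+q+\gamma t\leq1+h$. By \eqref{eq:traceless} and \eqref{eq:key},
$$
L=(h+q)t+\lambda\phi(T,T)\geq t(h+q-\sqrt h\,|\phi|)\geq0.
$$
From $s^2=h|\phi|^2-2\gamma\lambda\phi(T,T)+\gamma^2t^2$ we obtain
$$
2(1+h)\rho\geq(h+q+\gamma t)^2-s^2=q^2+h(y+\kappa)+2\gamma L,
$$
which proves (ii).

For (iii) we may assume $y>0$, so that $\rho>0$. By \eqref{eq:key},
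$$
\rho(\rho+2s-2\gamma t)=(h+q)^2-(s-\gamma t)^2\geq q^2+hy.
$$
Hence
$$
\rho\,(y+|S|^2)\geq\Big(2\gamma t+\frac{q^2}\rho\Big)y+\Big(\frac{hy^2}\rho-2sy+\frac{\rho s^2}h\Big),
$$
and the last bracket is a square.

For (iv), write $\phi=S+\beta\Theta$. Lemma \ref{l:santos} gives
$$
m|H|\trace(\phi U^2)\geq m\gamma|UT|^2-\gamma t|U|^2-(m-2)s|U|^2.
$$
Insert this in $\mathcal Q(U)$, and use $m(1-\gamma)|UT|^2\leq(m-1)(1-\gamma)t|U|^2$ and $|\Phi|^2=h+2q-\kappa$.
\end{proof}

By \eqref{eq:traceless} and the arithmetic-geometric mean inequality,
$$
m|\nu\beta B_Z(T,T)|\leq\frac{2m(m-1)}{m+2}t|Z|^2+\frac{m+2}8\beta^2qty.
$$
With \eqref{eq:p} and Lemma \ref{l:rho}(iv), Propositions \ref{p:S} and \ref{p:B} now become
\begin{gather}
\Div Y\geq|\nabla S|^2+((m-2)\rho+\kappa)|S|^2-\beta^2t|\psi|^2,\label{eq:S1}\\
\tfrac12\Delta y\geq m\langle B_Z,\psi\rangle+\Big((m-2)\rho+\kappa-\frac y2-(m-1)t-\frac{m+2}8\beta^2qt\Big)y.\label{eq:B1}
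\end{gather}

\begin{lemma}\label{l:rigid}
If $tq\equiv0$, or if $B\equiv0$ and $\nu S\equiv0$, then $\Sigma^m$ is standard.
\end{lemma}

\begin{proof}
If $tq\equiv0$, then $N\equiv0$ or $T\equiv0$, and the first case gives the cylinder. If $T\equiv0$, then $\Sigma^m$ is compact by Lemma \ref{l:int}, and $\rho>0$ by Lemma \ref{l:rho}(ii). Integrating \eqref{eq:S1} gives $\phi=S=0$. Then $\rho=h+1$ and $y\leq h+2$, so \eqref{eq:B1} gives $\Delta y\geq hy$ and $y=0$. Thus $\Sigma^m$ is a small sphere in a slice.

Now let $B\equiv0$ and $\nu S\equiv0$. By \eqref{eq:xi} and \eqref{eq:Codazzi}, $|Z|$ is constant and $T\otimes Z=0$. The case $T\equiv0$ has been treated, so let $Z\equiv0$. View $M^n(c)\times\mathbb{R}$ in the flat space of dimension $n+2$. The span of $T\Sigma^m$, $\eta$ and the position vector of $M^n(c)$ contains $\xi$ and is constant. Hence $\Sigma^m$ is a cmc hypersurface of $M^m(c)\times\mathbb{R}$.

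On the open set $\{S\neq0\}$ we have $N=0$, and \eqref{eq:cyl} gives $s=h+\gamma(1)$. This set is therefore also closed. So either $N\equiv0$, or $S\equiv0$ and Lemma \ref{l:model} applies.
\end{proof}

When the mean curvature is small or the angle is constant, the first order identities are enough to show that $tq\equiv0$.

\begin{proposition}\label{p:small}
The submanifold $\Sigma^m$ is standard in each of the following cases:
\begin{enumerate}
\item the angle between $H$ and $\xi$ is constant;
\item $mq>|\Phi|^2+\sqrt h\,|\Phi|$ at every point;
\item $(m+3)h+\frac12(1+h)^2<m-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:traceless} and $\kappa\geq0$,
$$
|\Phi T|^2\leq\frac{m-1}mt|\Phi|^2\leq t\Big(|H|^2+\frac{2(m-1)}mq\Big),\qquad|H||\phi(T,T)|\leq\frac{m-1}mt\sqrt h\,|\Phi|.
$$
In case (1), $AT=-\nabla\nu=0$, so $\phi(T,T)=-|H|t$. Then \eqref{eq:div2} gives $\Div(\Phi_NT)\geq\frac{(m-1)(m-2)}mtq$.

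In case (2), \eqref{eq:div2} gives $\Div(\Phi_NT)\geq\frac{m-1}mt(mq-|\Phi|^2-\sqrt h\,|\Phi|)$.

In case (3), let $X=\Phi_NT-|H|t\nu T$. From \eqref{eq:div1}, \eqref{eq:div2} and $\nabla t=2A_NT$,
\begin{align*}
\Div X={}&|\Phi_N|^2-2|H|\nu\Phi_N(T,T)-(m+2)|H|^2t\nu^2\\
&+(m-1)tq-|\Phi T|^2+|H|^2t^2-|H|q\,\phi(T,T).
\end{align*}
The first two terms add up to at least $-|H|^2qt^2$. Since $\sqrt{h^2+2hq}\leq\frac12(1+h^2+2hq)$, we get
\begin{align*}
\Div X&\geq\frac{m-1}mtq\Big(m-2-(m+3)h-ht-\sqrt{h^2+2hq}\Big)\\
&\geq\frac{m-1}mtq\Big(m-2-(m+3)h-\frac{(1+h)^2}2\Big).
\end{align*}
In each case Lemma \ref{l:int} yields $tq\equiv0$, and Lemma \ref{l:rigid} applies.
\end{proof}

For larger mean curvature we combine \eqref{eq:S1} and \eqref{eq:B1}.

\begin{proposition}\label{p:main}
Suppose that, at every point, $\gamma\geq\frac12$, $2\beta^2t<m$, and the functions
\begin{align*}
P_1&=\frac m4\Big(\frac{5+4mh}{5+5h}-\frac m{m-2\beta^2t}\Big)+2\kappa(1+t),\\
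P_2&=\frac32\kappa+(m-3)\Big(2\gamma t+\frac{q^2}{1+h}\Big)+\frac{m-2}{2mh}(h+\gamma t)^2-(m-1)t-\frac{m+2}8\beta^2qt
\end{align*}
are positive. Then $\Sigma^m$ is standard.
\end{proposition}

\begin{proof}
Let $\varepsilon=\frac m{4(1+h)}$ and
$$
X=\tfrac12\nabla y+2Y+\varepsilon\lambda\nu|S|^2T.
$$
By Lemmas \ref{l:int} and \ref{l:rigid}, it suffices to prove that
\begin{equation}\label{eq:master}
\Div X\geq P_1\nu^2|S|^2+P_2\,y.
\end{equation}

From \eqref{eq:div1},
$$
\Div(\lambda\nu|S|^2T)=(mh\nu^2-\lambda\langle AT,T\rangle)|S|^2+2\lambda\nu\langle S,\nabla_TS\rangle.
$$
Since $\frac12\varepsilon\lambda^2=\frac{m^2h}{8(m-1)(1+h)}\leq\frac{mh}5$, the gradient terms satisfy
$$
2|\nabla S|^2+2\varepsilon\lambda\nu\langle S,\nabla_TS\rangle\geq-\varepsilon\frac{mh}5\nu^2|S|^2.
$$
Since $B_Z=\psi-\nu S$, the terms containing $\psi$ satisfy
$$
m\langle B_Z,\psi\rangle-2\beta^2t|\psi|^2=(m-2\beta^2t)|\psi|^2-m\nu\langle S,\psi\rangle\geq-\frac{m^2\nu^2|S|^2}{4(m-2\beta^2t)}.
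$$
Adding \eqref{eq:B1} and twice \eqref{eq:S1}, we therefore find
\begin{equation}\label{eq:sum}
\begin{split}
\Div X\geq{}&\Big(2(m-2)\rho+2\kappa-\varepsilon\lambda\langle AT,T\rangle+\frac45\varepsilon mh\nu^2-\frac{m^2\nu^2}{4(m-2\beta^2t)}\Big)|S|^2\\
&+\Big((m-2)\rho+\kappa-\frac y2-(m-1)t-\frac{m+2}8\beta^2qt\Big)y.
\end{split}
\end{equation}

We split the term $2(m-2)\rho|S|^2$ into three parts, according to
$$
2(m-2)=\frac m2+(m-3)+\frac{m-2}2.
$$
For the first part, Lemma \ref{l:rho}(ii) and $2\gamma\geq1$ give
$$
\frac m2\rho\geq\varepsilon(q^2+L)\geq\varepsilon(\nu^2+\lambda\langle AT,T\rangle).
$$
As $\kappa\geq\kappa(1+t)\nu^2$, this part and the other terms of the first line of \eqref{eq:sum} add up to at least $P_1\nu^2|S|^2$.

We add the second part to $(m-3)\rho y$ and apply Lemma \ref{l:rho}(iii). We add the third part to the remaining term $(\rho-\frac y2)y$ and use Lemma \ref{l:rho}(i) twice:
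\begin{align*}
\Big(\rho-\frac y2\Big)y+\frac{m-2}2\rho|S|^2&\geq\Big(\frac\kappa2+\frac1{2h}\Big((h+\gamma t-s)^2+\frac{m-2}2s^2\Big)\Big)y\\
&\geq\Big(\frac\kappa2+\frac{m-2}{2mh}(h+\gamma t)^2\Big)y.
\end{align*}
The last step minimizes over $s$. Collecting the coefficients of $y$ gives \eqref{eq:master}.
\end{proof}

We can now prove the main results.

\begin{theorem}\label{thm:main}
Let $\Sigma^m$, $m\geq3$, be a complete non-minimal pmc submanifold of $M^n(c)\times\mathbb{R}$, $c>0$, such that
$$
|\sigma|^2+a_mc|T|^2\leq2c+\frac{m^2}{m-1}|H|^2,
$$
where $a_3=4$, $a_4=a_5=a_6=3$, and $a_m=2$ for $m\geq7$. Then $\Sigma^m$ is standard.
\end{theorem}

\begin{proof}
Take $c=1$. The hypothesis says that $\kappa\geq(a_m-2)t$. By Lemma \ref{l:model}(1),
\begin{equation}\label{eq:bounds}
(m+2)\gamma+\frac{m-2}{m-1}\,\frac th\gamma^2\geq m,\qquad h\beta^2\leq\frac{m^3}{(m-1)(m+2)^2}\leq\frac m{m+2}.
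\end{equation}
All lower bounds for $\gamma$ below come from the first inequality, whose left side increases with $\gamma$. Clearly $P_2>0$ where $t=0$. Since $(h+\gamma t)^2\geq4h\gamma t$, we also have
\begin{equation}\label{eq:P2}
hP_2\geq hGt+(m-3)\frac h{1+h}q^2-\frac{m+2}8h\beta^2qt,
\end{equation}
where $G=\frac32(a_m-2)+2\gamma(m-2-\frac2m)-(m-1)$.

\textbf{Case I: $m\geq7$.} If $h\leq\frac25$, then Proposition \ref{p:small}(3) applies, because $\frac25(m+3)+\frac{49}{50}<m-2$.

Let $h\geq\frac25$. From \eqref{eq:bounds} we get $\gamma\geq\frac23$ and $2\beta^2\leq\frac{5m}{m+2}<m$. Hence
$$
\frac m{m-2\beta^2t}\leq\frac{m+2}{m-3}\leq\frac94<\frac{81}{35}\leq\frac{5+4mh}{5+5h},
$$
and $P_1>0$. Moreover, $G\geq\frac{m-5}3-\frac8{3m}$. If $m\geq8$, then $G\geq\frac m{12}$ and $m-3\geq\frac{5m}8$, so \eqref{eq:P2} gives
$$
hP_2\geq m\Big(\frac{t^2}{30}+\frac{5q^2}{28}-\frac{qt}8\Big)>0.
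$$
If $m=7$, then $G\geq\frac27$ and $\frac98h\beta^2\leq\frac{343}{432}<\frac45$. Using $t=t^2+qt$, we get
$$
hP_2\geq\frac4{35}t+\frac87q^2-\frac45qt=\frac4{35}\big((t-3q)^2+q^2\big)>0.
$$
Thus Proposition \ref{p:main} applies.

\textbf{Case II: $4\leq m\leq6$.} Here $\kappa\geq t$, that is, $|\Phi|^2\leq h+3q-1$. If $h\leq\frac35$, then
$$
mq\geq\frac43\Big(|\Phi|^2+\frac25\Big)>|\Phi|^2+\sqrt{3/5}\,|\Phi|,
$$
and Proposition \ref{p:small}(2) applies.

Let $h\geq\frac35$. From \eqref{eq:bounds} we get $\gamma\geq\frac35$ and $\beta^2\leq\frac m4$. Hence $\frac m{m-2\beta^2t}\leq1+t$ and $P_1>(2-\frac m4)t\geq0$. For $m=4,5,6$ we also have $G\geq\frac3{10}(m-3)$ and $\frac m8\leq\frac{m-3}2$, so
$$
hP_2\geq(m-3)\Big(\frac9{50}t^2+\frac38q^2-\frac12qt\Big)>0.
$$
Again Proposition \ref{p:main} applies.

\textbf{Case III: $m=3$.} Here $\kappa\geq2t$, that is, $|\Phi|^2\leq h+2-4t$. If $h<\frac14$, then
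$$
3q-|\Phi|^2-\sqrt h\,|\Phi|\geq1-h-\sqrt{h(h+2)}>0,
$$
and Proposition \ref{p:small}(2) applies.

Let $h\geq\frac14$ and $z=t/h$. Since $4t\leq h+2$, we have $z\leq\frac94$. From \eqref{eq:bounds} we get $\gamma>0.53$ and $\frac23\beta^2t\leq0.36z<1$. As $t\geq z/4$,
$$
P_1>z\Big(1+\frac z4\Big)-\frac{0.27z}{1-0.36z}\geq0,
$$
because $(1+\frac z4)(1-0.36z)=1-0.11z-0.09z^2>0.29$. Finally, $\frac58\beta^2\leq1.35$, so $P_2\geq(1+\frac23\gamma-1.35)t>0$ where $t>0$. Proposition \ref{p:main} completes the proof.
\end{proof}

\begin{theorem}\label{thm:low}
For $3\leq m\leq6$, Theorem \ref{thm:main} holds with $a_m=2$ if the angle between $H$ and $\xi$ is constant, or if $|H|^2\leq c/24$, or if $|H|^2\geq8c$.
\end{theorem}

\begin{proof}
Take $c=1$, so that $\kappa\geq0$. The first case is Proposition \ref{p:small}(1). In the second, $h\leq\frac1{16}$ and Proposition \ref{p:small}(3) applies.

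In the third case, $h\geq8$, $\beta^2\leq\frac18$, and $\gamma\geq\frac12$ by \eqref{eq:bounds}. Then $\frac m{m-2\beta^2t}<2<\frac{5+4mh}{5+5h}$, so $P_1>0$. Since $\frac{m-2}{2m}h\geq\frac14|H|^2\geq2$,
$$
P_2\geq(m-3)t+2+\frac t6-(m-1)t-\frac t8>0,
$$
and we conclude by Proposition \ref{p:main}.
\end{proof}

\begin{remark}\label{rem:sharp}
The inequality with $a_m=2$ cannot be weakened. Let $c=1$, $q\in(0,1)$, $\alpha^2=m-1+q$ and $r_2^2=q/\alpha^2$, and choose $r_1,r_3>0$ with $r_1^2+r_2^2+r_3^2=1$. Consider the complete submanifold of $\mathbb{S}^{m+2}\times\mathbb{R}$ given by
$$
(x,u)\in\mathbb{S}^{m-1}\times\mathbb{R}\longmapsto\big(r_1x,\ r_2e^{i\alpha u},\ r_3;\ \sqrt{1-q}\,u\big).
$$
Here $u$ is arc length and $|N|^2=q$, so the submanifold is not standard. Its mean curvature vector is given by
$$
mH=\big((\alpha^2-(m-1)r_1^{-2})r_1x,\ 0,\ \alpha^2r_3;\ 0\big).
$$
The Euclidean derivatives of $H$ are tangent to the submanifold. So $H$ is parallel, and it is orthogonal to $\xi$. One computes
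$$
\frac{m^2}{m-1}|H|^2=\frac{m-1}{r_1^2}-\alpha^2,\qquad|\sigma|^2=\frac{m-1}{r_1^2}+q\alpha^2-(m-1+q^2).
$$
Thus $|H|$ can take any positive value, and
$$
|\sigma|^2+2|T|^2=2+\frac{m^2}{m-1}|H|^2+(m-2)q.
$$
As $q\to0$ with $|H|$ fixed, the excess $(m-2)q$ tends to $0$ and $|T|\to1$. Hence, for $n\geq m+2$, none of the three constants can be relaxed.
\end{remark}

We turn to the case of negative curvature.

\begin{theorem}\label{thm:hyp}
Let $\Sigma^m$, $m\geq3$, be a complete non-minimal pmc submanifold of $M^n(c)\times\mathbb{R}$, $c<0$, such that
$$
|\sigma|^2+\frac{2c(m+1)}{m}|T|^2\leq4c+\frac{m^2}{m-1}|H|^2.
$$
Then $\Sigma^m$ is a geodesic sphere in $M^{m+1}(c)$ or a rotational cmc sphere in $M^m(c)\times\mathbb{R}$.
\end{theorem}

\begin{proof}
Take $c=-1$. The hypothesis reads
\begin{equation}\label{eq:hyp}
\frac m2(h-|\Phi|^2)\geq m-t+mq.
\end{equation}
In particular $h\geq\frac{2(m-1)}m$, so Lemma \ref{l:model} and \eqref{eq:p} apply. Also $\omega=\frac12(\sqrt h-|\phi|)^2$ is positive. By \eqref{eq:Ric} and \eqref{eq:Ric2}, $\ric\geq\frac tm+(m-1)q\geq\frac1m$, so $\Sigma^m$ is compact.

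Lemma \ref{l:santos} and \eqref{eq:hyp} give
\begin{align*}
\mathcal Q(U)&\geq\big(t-m+(m-1)h-|\Phi|^2-(m-2)\sqrt h\,|\phi|\big)|U|^2\\
&=\Big(t-m+\frac m2(h-|\Phi|^2)+(m-2)\Big(\frac y2+\omega\Big)\Big)|U|^2\geq\Big(mq+\frac y2+\omega\Big)|U|^2.
\end{align*}
Since $|\psi|^2\leq q(|S|^2+y)$, Proposition \ref{p:S} and \eqref{eq:p} yield
\begin{equation}\label{eq:S2}
\tfrac12\Div Y\geq\tfrac12(mq+\omega)|S|^2-q(|S|^2+y).
\end{equation}

Next, $\beta^2\leq\frac12$ implies $|\nu\beta B_Z(T,T)|\leq\frac{m-2}{m+2}t|Z|^2+|BT|^2$. We also have
$$
\langle B_Z,\psi\rangle\leq|Z|^2y+|\nu||Z||B||S|\leq qy+\frac q4|S|^2.
$$
Adding \eqref{eq:div3} to Proposition \ref{p:B}, we get
\begin{equation}\label{eq:B2}
\begin{split}
\tfrac12\Delta y+\Div(B_ZT)&\geq(mq+\omega)y-(m-1)\langle B_Z,\psi\rangle\\
&\geq(q+\omega)y-\frac{m-1}4q|S|^2.
\end{split}
\end{equation}
Integrating the sum of \eqref{eq:S2} and \eqref{eq:B2} gives
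$$
0\geq\int_{\Sigma^m}\Big\{\omega\Big(y+\frac12|S|^2\Big)+\frac{m-3}4q|S|^2\Big\}.
$$
Hence $B\equiv0$ and $S\equiv0$. As in the proof of Lemma \ref{l:rigid}, now in Lorentz space, either $T\equiv0$ or $\Sigma^m$ is a hypersurface of $M^m(c)\times\mathbb{R}$. In the first case $\Phi=0$, and the compact submanifold $\Sigma^m$ is a geodesic sphere in $M^{m+1}(c)$. In the second case it is $\Sigma_H$, by Lemma \ref{l:model}.
\end{proof}

\begin{remark}
On $\Sigma_H$ we have $|\Phi|^2=\gamma^2t^2/h\leq1/h$ when $c=\pm1$. So the rotational spheres satisfy the hypotheses of Theorems \ref{thm:main} and \ref{thm:hyp} whenever $|H|^2\geq5|c|$, and they cannot be omitted from the conclusions. Their angle is not constant, and the standard cylinders violate \eqref{eq:FR}. The two theorems of \cite{FR} for $m\geq3$ are therefore special cases of these results.
\end{remark}

\begin{thebibliography}{99}

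\bibitem{AR} U. Abresch and H. Rosenberg, \emph{A Hopf differential for constant mean curvature surfaces in $\mathbb{S}^2\times\mathbb{R}$ and $\mathbb{H}^2\times\mathbb{R}$}, Acta Math. 193 (2004), 141--174.

\bibitem{ABR} H. Alencar, M. Batista and H. Rosenberg, \emph{An Abresch--Rosenberg type tensor and a gap theorem for CMC hypersurfaces in $\mathbb{S}^n\times\mathbb{R}$ and $\mathbb{H}^n\times\mathbb{R}$}, preprint (2026), arXiv:2610.14223.

\bibitem{AdC} H. Alencar and M. do Carmo, \emph{Hypersurfaces with constant mean curvature in spheres}, Proc. Amer. Math. Soc. 120 (1994), 1223--1229.

\bibitem{AdCT} H. Alencar, M. do Carmo and R. Tribuzy, \emph{A Hopf theorem for ambient spaces of dimensions higher than three}, J. Differential Geom. 84 (2010), 1--17.

\bibitem{AT} K. O. Ara\'ujo and K. Tenenblat, \emph{On submanifolds with parallel mean curvature vector}, Kodai Math. J. 32 (2009), 59--76.

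\bibitem{C} B.-Y. Chen, \emph{Some pinching and classification theorems for minimal submanifolds}, Arch. Math. 60 (1993), 568--578.

\bibitem{CN} Q.-M. Cheng and K. Nonaka, \emph{Complete submanifolds in Euclidean spaces with parallel mean curvature vector}, Manuscripta Math. 105 (2001), 353--366.

\bibitem{FR} D. Fetcu and H. Rosenberg, \emph{On complete submanifolds with parallel mean curvature in product spaces}, Rev. Mat. Iberoam. 29 (2013), 1283--1306. Equation numbers refer to arXiv:1112.3452.

\bibitem{HH} W.-T. Hsiang and W.-Y. Hsiang, \emph{On the uniqueness of isoperimetric solutions and imbedded soap bubbles in non-compact symmetric spaces, I}, Invent. Math. 98 (1989), 39--58.

\bibitem{Hu} G. Huisken, \emph{Contracting convex hypersurfaces in Riemannian manifolds by their mean curvature}, Invent. Math. 84 (1986), 463--480.

\bibitem{LL} A.-M. Li and J.-M. Li, \emph{An intrinsic rigidity theorem for minimal submanifolds in a sphere}, Arch. Math. 58 (1992), 582--594.

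\bibitem{MT} J. Morgan and G. Tian, \emph{Ricci Flow and the Poincar\'e Conjecture}, Clay Math. Monographs 3, Amer. Math. Soc., 2007.

\bibitem{P} R. H. L. Pedrosa, \emph{The isoperimetric problem in spherical cylinders}, Ann. Global Anal. Geom. 26 (2004), 333--354.

\bibitem{SS} F. R. dos Santos and S. F. da Silva, \emph{On complete submanifolds with parallel normalized mean curvature in product spaces}, Proc. Roy. Soc. Edinburgh Sect. A 152 (2022).

\bibitem{Sa} W. Santos, \emph{Submanifolds with parallel mean curvature vector in spheres}, Tohoku Math. J. 46 (1994), 403--415.

\bibitem{Si} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.

\bibitem{Su} Z. Sun, \emph{A pinching theorem on complete submanifolds with parallel mean curvature vectors}, Colloq. Math. 98 (2003), 189--199.

\end{thebibliography}

\end{document}
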